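\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ve}{V_{\rm eff}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Db}{\bar D}

\begin{document}

\title[Accuracy and divergence of the large $N$ expansion]{Exponential accuracy and the exact rate of divergence of large $N$ expansions for $\beta$ ensembles}
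\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop equations of a $\beta$-ensemble generate a series in $1/N$, known to be asymptotic in the one-cut regime. We determine how accurate this series is and how fast it diverges. For every $\beta>0$ and every regular analytic potential, with soft or hard edges, we bound the coefficient and the remainder of order $l$ by $l!$ times the $l$-th power of an explicit constant. Optimal truncation leaves an error at most $\exp(-(A-o(1))N\min(1,\beta/2))$, where $A$ is the distance from the support to the nearest singularity in the flat metric of the spectral curve. The constant is exact. Beyond a soft edge, the radius of convergence of the Borel transform of the resolvent is given by the action of a single eigenvalue, and it saturates at the instanton action when a real saddle point is the nearest singularity. The Laguerre and Jacobi $\beta$-ensembles and the quartic model are treated as examples.
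\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Applications of random matrices, from quantum transport to the enumeration of maps, often call for averages with respect to an eigenvalue probability density function (PDF) of the form
\begin{equation}\label{pdf}
\frac1{Z_N[V]}\prod_{j=1}^N w(\lambda_j)e^{-\kappa NV(\lambda_j)}\prod_{1\leq j<k\leq N}|\lambda_k-\lambda_j|^{\beta},\qquad \kappa=\frac\beta2 .
\end{equation}
For general $\beta>0$ the main tool is the hierarchy of loop equations. When the limiting density is supported on one interval $S$, it generates recursively the coefficients of an expansion of the resolvent,
\begin{equation}\label{series}
\frac1N\Big\langle\sum_{j=1}^N\frac1{x-\lambda_j}\Big\rangle\sim\sum_{l=0}^\infty\frac{W_1^l(x)}{(N\sqrt\kappa)^l},
\end{equation}
and likewise of the multipoint correlators \cite{CE06}. Forrester, Rahman and Witte \cite{FRW17} obtained the hierarchy for the Laguerre and Jacobi weights by Aomoto's method \cite{Ao87} and computed the first coefficients, in continuation of the Gaussian study \cite{WF14}. They noted that the series describes only a smoothed density, from which the oscillatory terms are absent. That \eqref{series} is an asymptotic series for analytic $V$ was proved for $\beta=2$ in \cite{APS01,EM03} and for all $\beta$ by Borot and Guionnet \cite{BG13}. These theorems give no control of the dependence on $l$. They do not say how many terms should be used at a given $N$, nor how large the effects missed by the series are.

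For $\beta=2$ theoretical physics has long had an answer. The coefficients should grow like $l!\,A^{-l}$, and the missing effects should be of size $e^{-AN}$, where $A$ is the action for moving one eigenvalue from the support to a saddle point of the effective potential \cite{Sh91,Da91,MSW08}; see \cite{KRSST26} for the present form of this picture. The rigorous work closest to ours is that of Borot, Eynard and Giacchetto \cite{BEG24}. Improving on \cite{Ey19}, they proved a bound $l!\,C^l$ for the coefficients of the topological recursion on a regular spectral curve, which corresponds to $\beta=2$ with soft edges. Their constant is not optimal, and their result concerns the formal series and not the integral at finite $N$. Sharp asymptotics are known for the Airy curve \cite{Ag21,EGGGL23}, and remainder bounds for a quartic matrix model are given in \cite{GK14}. For general $\beta$ and $V$ we know of no factorial bound, for either coefficients or remainders.

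The present paper supplies such bounds, with the exact constant, for all $\beta>0$. Let $y=V'-2W_1^0$ be the spectral curve, let $d(x)$ be the distance from $x$ to $S$ in the metric $|y(x)\,\dd x|$, and let $A_0$ be the distance from $S$ to the nearest obstruction, for example a zero of $y$. Put $\gamma=\max(\sqrt\kappa,1/\sqrt\kappa)$. We show that for every $A'<\min(d(x),A_0)$
\[
|W_1^l(x)|\leq C\,l!\,(\gamma/A')^l,
\]
and that \eqref{series}, truncated after about $A'N\min(1,\kappa)$ terms, is correct up to $O(e^{-A'N\min(1,\kappa)})$ (Theorem \ref{T1}). We then show that the growth rate is attained, both beyond a soft edge and beyond a real saddle point (Theorem \ref{T2}). This establishes the instanton prediction for the resolvent at the level of exponential rates, and gives its form for general $\beta$.

No determinantal structure is used. We iterate the loop equations a number of times proportional to $N$, while the contour carrying the singularities of the test functions moves towards $S$. This is the scheme of the Cauchy--Kovalevskaya theorem, but Cauchy's inequality would lose both the constant and the power of $l!$. We instead write the test functions as products of poles and count the poles exactly. The count has some similarity with Aggarwal's analysis \cite{Ag21} of the Virasoro constraints. The lower bounds come from comparing the upper bound with the large deviations of one eigenvalue, and then from the maximum principle for subharmonic functions.

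The results are stated in \S\ref{s2}, and the loop equations are set up in \S\ref{s3}. The upper bounds are proved in \S\ref{s4} and the lower bounds in \S\ref{s5}. In \S\ref{s6} we specialise to the classical weights and to the quartic potential. Appendix \ref{appA} contains the large deviation estimates that we use.

\section{Resolvent, Spectral Curve and Large Order Form}\label{s2}

Fix $\beta>0$, and let the eigenvalues in \eqref{pdf} range over a compact interval $I$. Other intervals are discussed in \S\ref{s6}. Write
\[
g=\frac1{N\sqrt\kappa},\qquad h=\sqrt\kappa-\frac1{\sqrt\kappa},\qquad \gamma=\max\Big(\sqrt\kappa,\frac1{\sqrt\kappa}\Big),
\]
so that
\begin{equation}\label{hg}
|h|+\frac1\gamma=\gamma,\qquad \frac1{\gamma g}=N\min(1,\kappa).
\end{equation}
The equilibrium measure $\mu$ is the probability measure on $I$ minimising $\int V\dd\mu-\iint\log|x-t|\,\dd\mu\,\dd\mu$. Set $u_z(x)=1/(z-x)$, $W_1^0(z)=\mu(u_z)$ and
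\[
\Ve(x)=V(x)-2\int\log|x-t|\,\dd\mu(t)-\ell ,
\]
where the constant $\ell$ makes $\Ve$ vanish on the support of $\mu$. We make the usual one-cut and off-criticality assumptions.

\begin{enumerate}
\item[(H1)] $V$ is continuous on $I$, the support of $\mu$ is an interval $S=[a_-,a_+]$, and $\Ve>0$ on $I\setminus S$. An endpoint of $S$ is \emph{hard} if it is an endpoint of $I$, and \emph{soft} otherwise. We put $\sigma(x)=\prod_{a\ {\rm hard}}(x-a)$.
\item[(H2)] The weight $w$ is integrable, and is positive and continuous on $I$ away from the hard edges. There is a connected open set $U\subset\C$ containing $S$, and no endpoint of $I$ other than hard edges, to which $V'$ and $\sigma w'/w$ extend holomorphically from $U\cap I$. Thus $w$ behaves like $|x-a|^{\alpha_a}$ at a hard edge $a$, with $\alpha_a>-1$.
\item[(H3)] With $r(x)=\sqrt{(x-a_-)(x-a_+)}\sim x$, we have on $U\setminus S$
\[
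y(x):=V'(x)-2W_1^0(x)=M(x)\,r(x)/\sigma(x),
\]
where $M$ is holomorphic and has no zeros on $U$.
\end{enumerate}

For $x\in U$ define
\begin{equation}\label{dist}
d(x)=\inf\int|y(z)|\,|\dd z| ,
\end{equation}
the infimum being over paths in $U$ from $S$ to $x$, and let $d=\infty$ off $U$. The function $d$ is continuous on $U$. Write $D_s=\{d<s\}$ and $\Db_s=\{d\leq s\}$. We call $A>0$ \emph{admissible} if $D_A$ is relatively compact in $U$ and
\begin{equation}\label{adm}
\Ve(x)\geq\min(d(x),A),\qquad x\in I .
\end{equation}
Since $\Ve'=y$ on $(U\cap I)\setminus S$, all small $A$ are admissible. Let $A_0\in(0,\infty]$ be the supremum of the admissible values. For polynomial $V$, for example, $A_0$ is the distance from $S$ to the nearest zero of $M$, unless an endpoint of $I$ is nearer or $\Ve$ has a well at a lower level.

Let $\mu_N=N^{-1}\sum_j\delta_{\lambda_j}$, and introduce the centred linear statistic
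\[
L(f)=g^{-1}\big(\mu_N(f)-\mu(f)\big).
\]

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H3)}. Let $A$ be admissible, $0<A'<A$ and $n\geq1$. There is a constant $C$ with the following property. Let $f_1,\dots,f_n$ be measurable on $I$, holomorphic on $D_A$ and bounded by $1$ on $I\cup D_A$, and let $X=L(f_1)\cdots L(f_n)$. Then there are numbers $c_l(X)$, independent of $N$, such that
\begin{equation}\label{coef}
|c_l(X)|\leq C\,l!\,\Big(\frac{\gamma}{A'}\Big)^l,\qquad l\geq0,
\end{equation}
and, for all $N\geq1$ and all $K\geq0$,
\begin{equation}\label{rem}
\Big|\langle X\rangle-\sum_{l<K}c_l(X)g^l\Big|\leq C\,K!\,\Big(\frac{\gamma g}{A'}\Big)^K .
\end{equation}
For $K=\lfloor A'N\min(1,\kappa)\rfloor$ the right side is $O\big(\sqrt N\,e^{-A'N\min(1,\kappa)}\big)$.
\end{theorem}

The $c_l(X)$ depend only on the germs of the $f_i$ along $S$. The coefficients in \eqref{series} are $W_1^l(x)=c_{l-1}(L(u_x))$ for $l\geq1$, and they are holomorphic on $\C\setminus S$. The connected correlators are polynomials in the averages $\langle L(u_{x_1})\cdots L(u_{x_n})\rangle$. Since $j!\,k!\leq(j+k)!$, they too satisfy \eqref{coef} and \eqref{rem}. For the partition function we have the following.

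\begin{corollary}\label{C1}
Suppose that $V_t=(1-t)V_0+tV_1$, $0\leq t\leq1$, satisfy {\rm(H1)--(H3)} with the same $I$, $S$, $w$ and $U$. Suppose that $V_1-V_0$ is holomorphic on $U$ and that $A$ is admissible for every $V_t$. Then $g^2\log(Z_N[V_1]/Z_N[V_0])$ has an expansion in powers of $g$ satisfying \eqref{coef} and \eqref{rem} for each $A'<A$.
\end{corollary}

If $V_0$ and $V_1$ satisfy (H1)--(H3) with the same $I$, $S$ and $w$, then these assumptions hold for small $U$ and $A$. This is because $\mu$, $M$ and $\Ve$ are affine in $t$, and the sign of $M$ on $S$ is fixed by the positivity of $\mu$.

To state the converse, let $R(x)$ be the radius of convergence of the Borel transform $\sum_lW_1^l(x)t^l/l!$. Theorem \ref{T1}, applied to $u_x$ cut off outside $D_A$, gives
\begin{equation}\label{Rlow}
R(x)\geq\min(d(x),A_0)/\gamma,\qquad x\in\C\setminus S .
\end{equation}
If $a_+$ is soft, put
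\[
\zeta(x)=\int_{a_+}^xy(z)\,\dd z ,
\]
which is the analytic continuation of $\Ve$ from the real axis to the right of $a_+$. We say that a property holds \emph{quasi-everywhere} if it holds outside a polar set. Such a set meets every line in a set of Lebesgue measure zero.

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H3)} and let $a_+$ be soft. If $a_-$ is hard and $\kappa>1$, assume also that $\alpha_{a_-}<\kappa$. Let $x_*\in I$, $x_*>a_+$, be such that $d=\Ve<A_0$ on $(a_+,x_*)$. This holds for every $x_*$ close enough to $a_+$.
\begin{enumerate}
\item[(i)] Quasi-everywhere in a complex neighbourhood of $(a_+,x_*)$,
\[
R(x)=|\zeta(x)|/\gamma .
\]
\item[(ii)] Suppose in addition that $\Ve(x_*)=A_0$, that $U$ contains a punctured neighbourhood of $x_*$, and that $y$ extends holomorphically to $x_*$ with $y(x_*)=0$. Let $\mathcal E$ be a connected open set, disjoint from $D_{A_0}$, which contains an open disc having $x_*$ on its boundary. Then quasi-everywhere in $\mathcal E$,
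\[
R(x)=A_0/\gamma .
\]
\end{enumerate}
\end{theorem}

In particular \eqref{series} diverges, and the condition $A'<A$ in Theorem \ref{T1} cannot be replaced by $A'<cA$ with any $c>1$.

\begin{remark}
These results determine exponential rates. They do not give the Stokes constants or Borel summability. Equality in \eqref{Rlow} is claimed only in the regions named in Theorem \ref{T2}, and not, for example, just above the interior of $S$.
\end{remark}

\section{Loop Equations for a General Weight}\label{s3}

\subsection{Aomoto's Method}

Write $\psi[x,t]=(\psi(x)-\psi(t))/(x-t)$, and similarly for higher divided differences. Put
\[
\cB\psi=-h\psi'+\frac1{\sqrt\kappa}\frac{w'}w\psi .
\]
Given $f_2,\dots,f_n$, let $\Phi=\prod_{i=2}^nL(f_i)$, and let $\Phi_i$ be the same product with $L(f_i)$ omitted.

\begin{proposition}\label{Ploop}
Let $\psi,f_2,\dots,f_n\in C^1(I)$, where $\psi$ has compact support in $U\cap I$ and vanishes at the hard edges. Then $\langle\cI\rangle=0$, where
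\begin{equation}\label{Idef}
\cI=\frac1g\Big((\mu_N\otimes\mu_N)(\psi[\cdot,\cdot])-\mu_N(V'\psi)\Big)\Phi+\mu_N(\cB\psi)\Phi+\sum_{i=2}^n\mu_N(\psi f_i')\Phi_i .
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be the PDF \eqref{pdf}. The integral of $\sum_j\partial_{\lambda_j}(\psi(\lambda_j)\Phi\,p)$ is zero, because $\psi w$ vanishes at both ends of $I$. Carry out the differentiation and symmetrise the interaction term, using
\[
\sum_{j\neq k}\psi[\lambda_j,\lambda_k]=N^2(\mu_N\otimes\mu_N)(\psi[\cdot,\cdot])-N\mu_N(\psi').
\]
Multiplying the result by $g$ gives \eqref{Idef}.
\end{proof}

\subsection{Solving for the Vector Field}

Let $\varpi$ be the arcsine probability measure on $S$, so that $\varpi(u_z)=1/r(z)$. For $f$ holomorphic on $D_s$ define
\begin{equation}\label{psif}
\psi_f=q\,Pf,\qquad q=\frac\sigma M,\qquad Pf(x)=\int f[x,t]\,\dd\varpi(t).
\end{equation}
The next lemma is a form of the standard inversion of the linearised loop equation; compare \cite{BG13,BFG15}.

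\begin{lemma}\label{Linv}
Let $X=L(f_1)\Phi$, with all the $f_i$ holomorphic on $D_s$, and let $\psi=\psi_{f_1}$. If all the eigenvalues lie in $D_s$, then $\cI=-X+T_0X+gT_1X$, where
\begin{align}
T_0X&=\mu(\cB\psi)\Phi+\sum_{i=2}^n\mu(\psi f_i')\Phi_i,\label{T0}\\
T_1X&=(L\otimes L)(\psi[\cdot,\cdot])\Phi+L(\cB\psi)\Phi+\sum_{i=2}^nL(\psi f_i')\Phi_i .\label{T1eq}
\end{align}
\end{lemma}

\begin{proof}
Substitute $\mu_N=\mu+gL$ in \eqref{Idef}. The term of order $1/g$ has the factor
\[
(\mu\otimes\mu)(\psi[\cdot,\cdot])-\mu(V'\psi)=\frac1{2\pi\ii}\oint\psi\,\frac{y^2-V'^2}4\,\dd z .
\]
This vanishes since $\psi y^2=M(r^2/\sigma)Pf_1$ is holomorphic. The next term is $-L(\Xi\psi)\Phi$, where $\Xi\psi(x)=V'(x)\psi(x)-2\int\psi[x,t]\,\dd\mu(t)$. Off $S$ we have $y\psi=rPf_1=f_1-r\,\varpi(f_1u_x)$, and so
\[
\Xi\psi(x)-f_1(x)=-r(x)\,\varpi(f_1u_x)+2\mu(\psi u_x).
\]
The left side is holomorphic on $D_s$. The right side is holomorphic off $S$ and bounded at infinity. Both are therefore constant, and $L(\Xi\psi)=L(f_1)$. The remaining terms are $T_0X+gT_1X$.
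\end{proof}

We call $f_1$ the \emph{active} function. Any factor of $X$ may be chosen for this role. We call the first term of \eqref{T1eq} the \emph{splitting} term, and the terms of the sum the \emph{joining} terms.

To account for eigenvalues outside $D_s$, let $s'<s<A_0$. Let $\chi:I\to[0,1]$ be smooth, compactly supported in $D_s\cap I$, and equal to $1$ near $\Db_{s'}\cap I$. Let $\Omega$ be the event that all eigenvalues lie in $\Db_{s'}$, and let $\cI^\chi$ be \eqref{Idef} formed with $\chi\psi$ and the $\chi f_i$. Proposition \ref{Ploop} and Lemma \ref{Linv} give the exact identity
\begin{equation}\label{trunc}
\big\langle\one_\Omega\,(X-T_0X-gT_1X)\big\rangle=\big\langle\one_{\Omega^c}\,\cI^\chi\big\rangle .
\end{equation}
By Proposition \ref{PA} and \eqref{adm},
\begin{equation}\label{out}
\Pr(\Omega^c)\leq e^{-\kappa N(s'-o(1))} .
\end{equation}
For $\xi>0$ let $G_\xi$ be the event that $|\mu_N(f)-\mu(f)|\leq\xi$ for all $f$ which are $1$-Lipschitz and bounded by $1$ on $I$. By Proposition \ref{PA}, for some $c=c(\xi)>0$ and large $N$,
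\begin{equation}\label{good}
\Pr(G_\xi^c)\leq e^{-cN^2}.
\end{equation}
The estimates \eqref{out} and \eqref{good} are the only probabilistic input to Theorem \ref{T1}.

\subsection{The Coefficients}

By a \emph{contour between $\Db_s$ and $D_{s'}$}, where $s<s'<A_0$, we mean a polygonal cycle $\Gamma$ in $D_{s'}\setminus\Db_s$ with winding number $1$ about the points of $\Db_s$ and $0$ about the points outside $D_{s'}$. Such a cycle exists because $\Db_s$ is compact. For $f$ holomorphic on $D_{s'}$,
\begin{equation}\label{cauchy}
f(x)=\frac1{2\pi\ii}\oint_\Gamma f(z)u_z(x)\,\dd z,\qquad x\in\Db_s .
\end{equation}

We first need the expansion at fixed order. For $w=1$ it is the theorem of \cite{BG13}. We give a short proof which allows for $w$, using high moments of the loop equation as in \cite{BMP22}.

\begin{proposition}\label{Pex}
Let $X=L(f_1)\cdots L(f_n)$, with the $f_i$ bounded on $I$ and holomorphic near $S$. For each $K$ we have $\langle X\rangle=\sum_{l<K}c_l(X)g^l+O(g^K)$. Each $c_l$ is multilinear in the germs of the $f_i$ along $S$, and is bounded with respect to the supremum norm on any $D_s$. With $c_l(1)=\delta_{l,0}$ and $c_{-1}=0$, we have for every choice of the active function
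\begin{equation}\label{rec}
c_l(X)=c_l(T_0X)+c_{l-1}(T_1X).
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $s$ and a contour $\Gamma$ between $\Db_s$ and $D_{2s}$. Take $s'=s/2$ in the definition of $\Omega$. For $p\geq1$ let $Y^{2p}=\sup_{z\in\Gamma}\langle\one_\Omega|L(u_z)|^{2p}\rangle$. Apply \eqref{trunc} to $X=L(u_z)^pL(u_{\bar z})^p$ with $u_z$ active. Here
\[
\psi=\frac{q(z)u_z-q[z,\cdot]}{r(z)} .
\]
By \eqref{cauchy}, this is an integral of the functions $u_{z'}$, $z'\in\Gamma$, against a measure whose total variation is bounded uniformly in $z$. Since $u_{z'}[x,t]=u_{z'}(x)u_{z'}(t)$, the expression $g(L\otimes L)(\psi[\cdot,\cdot])$ is the same integral of $gL(u_{z'})^2$. On $\Omega\cap G_\xi$ we have $|gL(u_{z'})|\leq C\xi$. On $\Omega$ the quantities $\mu_N(\cB\psi)$ and $\mu_N(\psi f_i')$ are bounded. H\"older's inequality, \eqref{out} and \eqref{good} now give
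\[
Y^{2p}\leq C\xi\,Y^{2p}+CY^{2p-1}+CpY^{2p-2}+O(e^{-cN}).
\]
Taking $C\xi<1/2$ shows that $Y=O(1)$. As $s$ can be arbitrarily small, \eqref{cauchy} gives $\langle X\rangle=O(1)$ for every $X$, uniformly in the supremum norms.

By \eqref{cauchy} again, $T_0X$ and $T_1X$ are integrals of products of the same kind as $X$, and those in $T_0X$ have fewer factors. Hence \eqref{trunc} yields the expansion, by induction on $K$ and then on $n$. Uniqueness of asymptotic coefficients gives \eqref{rec}.
\end{proof}

\begin{remark}\label{Rdual}
The recursion \eqref{rec} involves $\kappa$ and $w$ only through $\cB$, which changes sign under $(\kappa,w)\mapsto(1/\kappa,w^{-1/\kappa})$. By induction this map multiplies $c_l(X)$ by $(-1)^{l+n}$, and so multiplies $W_1^l$ by $(-1)^l$. This is the duality recorded for the classical weights in \cite{FRW17}.
\end{remark}

\section{Iterating the Loop Equations}\label{s4}

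\subsection{Contours, Atoms and Words}

Fix $A$, $A'$ and $n$ as in Theorem \ref{T1}. Choose $B\in(A',A)$ and put $b=(A-B)/2$. Let $J$ be a large integer, and set
\[
\delta=B/J\leq b/4,\qquad s_j=A-b-j\delta\quad(0\leq j\leq J).
\]
The iteration will have $J$ \emph{stages}, each of $m$ \emph{steps}. The parameters are chosen in this order: first $\delta$ small, then numbers $1\geq\theta_0\geq\dots\geq\theta_{J-1}>0$ small, then $m$ large. In \S\S4.1--4.3, the letter $C$ denotes constants independent of all of these, and $C_\delta$ denotes constants that may depend on $\delta$ but not on the $\theta_j$ or $m$.

For $0\leq j<J$ fix a contour $\Gamma_j$ between $\Db_{s_j}$ and $D_{s_j+\delta^2}$. All these contours lie in the compact set $\{b\leq d\leq A-b/2\}\subset U\setminus S$, on which $|y|$ is bounded above and below. For $z\in\Gamma_j$ put
\[
\Lambda_z=(1+C_0\delta)\frac{|y(z)|}\delta,\qquad v_z=\frac{u_z}{\Lambda_z}.
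\]

\begin{lemma}\label{Lpole}
There is a $C_0$ independent of $\delta$ such that, for small $\delta$ and $z\in\Gamma_j$, we have $|v_z|\leq1$ on $\Db_{s_{j+1}+\delta^2}$. Moreover $C^{-1}\leq\delta\Lambda_z\leq C$, and $|v_z|\leq C\delta$ on $S$.
\end{lemma}

\begin{proof}
Suppose $|x-z|<1/\Lambda_z$. On the segment from $z$ to $x$ we have $|y|\leq(1+C\delta)|y(z)|$. Its length in the metric \eqref{dist} is thus less than $\delta(1+C\delta)/(1+C_0\delta)$, which is at most $\delta-\delta^2$ if $C_0$ is large. So $d(x)>s_j-\delta+\delta^2$. The other statements are immediate.
\end{proof}

In stage $j$, an \emph{atom} of length $k\geq1$ is a product $v_{z_1}\cdots v_{z_k}$ with all $z_i\in\Gamma_j$. Repetitions are allowed. A \emph{word} is a formal product $X=\prod_iL(f_i)$ of atoms $f_i$ of lengths $k_i$. Its length and weight are
\begin{equation}\label{weight}
|X|=\sum_ik_i,\qquad\omega_j(X)=\prod_i\omega_j(k_i),\qquad\text{where}\quad\omega_j(k)=\frac1\gamma+\frac{\theta_jm}{k^2}.
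\end{equation}
The empty word is the constant $1$. A \emph{superposition} $Y$ is an integral of words against a complex measure $\pi$, and we put
\[
\|Y\|=\int\omega_j(X)\,\dd|\pi|(X),\qquad\|Y\|^+=\int e^{\delta|X|}\omega_j(X)\,\dd|\pi|(X).
\]
These quantities refer to the representation, which we always specify. The term $1/\gamma$ in the weight produces the exact constant. The other term makes short atoms heavy, and so controls words with many factors.

We drop the index $j$ within a stage. The function $\omega$ is decreasing and at least $1/\gamma$. It satisfies
\begin{equation}\label{w1}
\omega(k-i)\leq(1+i)^2\omega(k)\quad(0\leq i<k),\qquad\sum_{k'+k''=k+1}\omega(k')\omega(k'')\leq\Big(\frac k\gamma+16\theta m\Big)\omega(k).
\end{equation}
For the second bound, expand the product and use $\sum_kk^{-2}\leq2$ and $\sum_{k'+k''=k+1}(k'k'')^{-2}\leq16k^{-2}$.

Divided differences and derivatives of atoms are again sums of atoms. For $f=v_{z_1}\cdots v_{z_k}$,
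\begin{equation}\label{leib}
f[x,t]=\sum_{i=1}^k\Lambda_{z_i}\,(v_{z_1}\cdots v_{z_i})(t)\,(v_{z_i}\cdots v_{z_k})(x),\qquad f'=\sum_{i=1}^k\Lambda_{z_i}v_{z_i}f .
\end{equation}
The map $f\mapsto\psi_f$ acts on atoms, to leading order, as division by a value of $y$.

\begin{lemma}\label{Lpsi}
Let $f=v_{z_1}\cdots v_{z_k}$. On $\Db_{s_j}$,
\begin{equation}\label{psiexp}
\psi_f=\frac f{y(z_1)}+\sum_{i=1}^{k-1}e_i\,v_{z_{i+1}}\cdots v_{z_k}+\int_{\Gamma_j}v_z\,\dd\pi_f(z),
\end{equation}
where $|e_i|\leq(C\delta)^i$ and $\pi_f$ has total variation at most $C_\delta2^{-k}$. The function $(w'/w)\psi_f$ has an expansion of the same form, with $1/y(z_1)$ replaced by a bounded coefficient.
\end{lemma}

\begin{proof}
By \eqref{leib} and Lemma \ref{Lpole},
\[
Pf=\sum_{i=1}^k\varpi(v_{z_1}\cdots v_{z_{i-1}}u_{z_i})\,v_{z_i}\cdots v_{z_k}.
\]
The first coefficient is $1/r(z_1)$, and the $i$-th is at most $C(C\delta)^{i-1}$. Next, iterating $qu_z=q(z)u_z-q[z,\cdot]$ gives
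\[
qf=\sum_{i=1}^k\frac{(-1)^{i-1}q[z_1,\dots,z_i]}{\Lambda_{z_1}\cdots\Lambda_{z_{i-1}}}\,v_{z_i}\cdots v_{z_k}+\frac{(-1)^kq[z_1,\dots,z_k,\cdot\,]}{\Lambda_{z_1}\cdots\Lambda_{z_k}} .
\]
A divided difference of $q$ at $i$ points of $\Db_{A-b/2}$ is at most $C^i$, by Cauchy's formula on a fixed contour between $\Db_{A-b/2}$ and $D_A$. Apply the formula for $qf$ to each atom in $Pf$. The coefficient of $f$ is $q(z_1)/r(z_1)=1/y(z_1)$, and $|e_i|\leq(i+1)C^2(C\delta)^i$, which has the stated form. What is left over is holomorphic on $D_{A-b/2}$ and bounded there by $kC^2(C\delta)^k\leq C2^{-k}$. We represent it by \eqref{cauchy} on $\Gamma_j$. For $(w'/w)\psi_f$, replace $q$ by the holomorphic function $qw'/w$.
\end{proof}

\subsection{A Single Step}

Given a non-empty word $X$, choose among all its poles one at which $|y|$ is largest. Call it $z_1$, and make the atom containing it active. With this choice, \eqref{leib} and \eqref{psiexp} express $T_0X$ and $T_1X$ as superpositions. The words of $T_0X$ have fewer factors than $X$ and length at most $|X|$. Those of $T_1X$ are non-empty and have length at most $|X|+1$.

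\begin{proposition}\label{Pstep}
Let $\delta$ be small, let the $\theta_j$ be small in terms of $\delta$, and let $m$ be large. Every non-empty word with $|X|\leq n+Jm$ satisfies
\[
\|T_0X\|\leq\delta\,\omega(X),\qquad\|T_1X\|\leq(1+C\delta)\,\frac\gamma\delta\,\big(|X|+\delta m\big)\,\omega(X).
\]
\end{proposition}

\begin{proof}
Write $X=L(f)\Phi$ with $f$ active, of length $k$. Let the other atoms have lengths $k_i$, and put $p=|X|$.

On $S$, an atom of length $k$ and its first two derivatives are bounded by $C2^{-k}$. By \eqref{psif}, the numbers $\mu(\cB\psi_f)$ and $\mu(\psi_ff_i')$ are therefore at most $C2^{-k}$ and $C2^{-k-k_i}$ respectively. Since $1/\omega(k)\leq k^2/(\theta m)$,
\[
\frac{\|T_0X\|}{\omega(X)}\leq\frac C{\theta m}+\frac{Cp}{(\theta m)^2},
\]
and this is at most $\delta$ for large $m$.

For $T_1X$, first replace $\psi_f$ by one of the atoms $v_{z_{i+1}}\cdots v_{z_k}$, of length $k'=k-i$, and leave aside the term containing $w'/w$. Every factor $\Lambda_z$ that arises from \eqref{leib} is at most $\Lambda_{z_1}$. In units of $\Lambda_{z_1}\omega(k')\omega(\Phi)$, the contributions to $\|T_1X\|$ are bounded as follows.
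\begin{itemize}
\item The splitting term gives $k'/\gamma+16\theta m$, by \eqref{w1}.
\item The term $-hL(\psi')\Phi$ gives $|h|k'$, since $\omega(k'+1)\leq\omega(k')$.
\item The joining term with $f_{i'}$ gives $\gamma k_{i'}$, since $\omega(k'+k_{i'}+1)\leq\omega(k')$ and $1/\omega(k_{i'})\leq\gamma$.
\end{itemize}
As $|h|+1/\gamma=\gamma$, the total is at most $\gamma p+16\theta m$. We have $\Lambda_{z_1}/|y(z_1)|=(1+C_0\delta)/\delta$, and $\sum_{i\geq1}|e_i|(1+i)^2\leq C\delta$. So by \eqref{w1} the first two terms on the right of \eqref{psiexp} contribute at most
\begin{equation}\label{main}
\frac{1+C\delta}\delta\,(\gamma p+16\theta m)\,\omega(X).
\end{equation}

For the last term of \eqref{psiexp} we use only $\Lambda_z\leq C/\delta$. Splitting and the term in $h$ contribute at most $C_\delta2^{-k}(1+\theta m)\omega(1)\omega(\Phi)$. Joining contributes at most $C_\delta2^{-k}p\,\omega(\Phi)$. The term containing $w'/w$ contributes at most $C_\delta\omega(X)$, by Lemma \ref{Lpsi} and \eqref{w1}. Using $\omega(1)\leq k^2\omega(k)$ and $1\leq k^2\omega(k)/(\theta m)$, the sum of these three is at most
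\begin{equation}\label{minor}
C_\delta\Big(1+\theta m+\frac p{\theta m}\Big)\omega(X).
\end{equation}
If $\theta$ is small in terms of $\delta$, and $m$ is then large, \eqref{minor} and the part of \eqref{main} containing $\theta$ add up to at most $\gamma m\,\omega(X)$.
\end{proof}

\subsection{The Bound on the Coefficients}

Let $X$ be as in Theorem \ref{T1}. Expanding each $f_i$ by \eqref{cauchy} on $\Gamma_0$ gives a superposition $X_0$ of words whose atoms all have length $1$.

A \emph{step} is applied to a superposition $X_l$ as follows. Replace each word $Y$ by $T_0Y+gT_1Y$. Repeat this for the non-empty words produced by $T_0$, until none is left. The outcome has the form $c_l+gX_{l+1}$, with $c_l$ a constant. After every $m$ steps we pass to the next stage, by expanding each atom by \eqref{cauchy} on the next contour. There is no such passage after the last stage.

The words of $X_l$ have length at most $n+l$. By Proposition \ref{Pex}, $c_l=c_l(X)$ for $l<Jm$. By Proposition \ref{Pstep}, $|c_l|\leq\|X_l\|$, and for words of length at most $p$ one step multiplies $\|\cdot\|$ by at most $(1+C\delta)(\gamma/\delta)(p+\delta m)$.

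\begin{proposition}\label{Piter}
The $\theta_j$ can be chosen so that the following holds for large $m$, with $\epsilon=C\delta\log(1/\delta)$. After $j$ complete stages and $t$ steps of stage $j$, where $0\leq t\leq m$, we have
\begin{equation}\label{iter}
\|X_l\|^+\leq(C_\delta m)^n\,(m!)^j\,t!\,\Big(\frac\gamma\delta\Big)^le^{\epsilon(j+1)m},\qquad l=jm+t .
\end{equation}
\end{proposition}

\begin{proof}
A word entering stage $j$ consists of some number $n'$ of atoms of length $1$. After $t$ steps it has become a superposition with $\|\cdot\|^+$ at most
\[
e^{\delta(n'+t)}\,\omega_j(1)^{n'}\Big((1+C\delta)\frac\gamma\delta\Big)^t\,\prod_{i=0}^{t-1}(n'+\delta m+i).
\]
The binomial series for $(1-(1-\delta))^{-x}$ shows that $\prod_{i<t}(x+i)\leq t!\,\delta^{-x}(1-\delta)^{-t}$ for $x>0$. The above is therefore at most
\begin{equation}\label{stage}
\Big(\frac{e^\delta\omega_j(1)}\delta\Big)^{n'}t!\,\Big(\frac\gamma\delta\Big)^te^{\epsilon m}.
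\end{equation}

Let $H=H(\delta)\geq1$ be an upper bound for $(2\pi)^{-1}\oint_{\Gamma_j}\Lambda_z|\dd z|$, for all $j$. By Lemma \ref{Lpole}, an atom of stage $j$ is bounded by $1$ on $\Gamma_{j+1}$. It is thus an integral of the $v_z$, $z\in\Gamma_{j+1}$, with total variation at most $H$. Choose $\theta_0$ small enough for Proposition \ref{Pstep}, and put $\theta_{j+1}=\delta^3e^{-\delta}\theta_j/(4H)$. For large $m$ we have $\omega_{j+1}(1)\leq2\theta_{j+1}m$, and so for every $k\geq1$
\[
H\,\frac{e^\delta\omega_{j+1}(1)}\delta\leq\frac{\delta^2}2\theta_jm\leq e^{\delta k}\omega_j(k).
\]
Hence the first factor of \eqref{stage} for stage $j+1$, integrated over the words entering that stage, is at most the value of $\|\cdot\|^+$ at the end of stage $j$. For stage $0$ the corresponding integral is at most $(He^\delta\omega_0(1)/\delta)^n\leq(C_\delta m)^n$. Induction on $j$ gives \eqref{iter}.
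\end{proof}

We now fix $\delta$ so small that $Be^{-2\epsilon}>A'$ and $B(1-2\epsilon)>A'$, and then fix the $\theta_j$. From here on, constants may depend on these choices.

\begin{proof}[Proof of \eqref{coef}]
Given a large $l$, take $m=\lfloor l/J\rfloor+1$, so that $l<Jm\leq l+J$. By Stirling's formula, $(m!)^J\leq l^{O(1)}\,l!\,J^{-l}$. Since $J\delta=B$, \eqref{iter} gives
\[
|c_l(X)|\leq l^{O(1)}\,l!\,(\gamma/B)^le^{\epsilon l}.
\]
The finitely many remaining $l$ are covered by Proposition \ref{Pex}.
\end{proof}

\subsection{The Bound on the Remainder}

We now carry out the same iteration on the true averages, with
\[
m=\lfloor\delta/(\gamma g)\rfloor,\qquad K_N=Jm .
\]
Thus $m$ is of order $N$, and $\gamma gK_N\to B$. We have $t!(\gamma g/\delta)^t\leq1$ for $t\leq m$, and $m!(\gamma g/\delta)^m\leq N^{O(1)}e^{-m}$. So \eqref{iter} gives
\begin{equation}\label{gl}
g^l\|X_l\|^+\leq N^{O(1)}e^{\epsilon K_N}e^{-jm}\quad\text{in stage }j,\qquad g^{K_N}\|X_{K_N}\|^+\leq N^{O(1)}e^{-(1-\epsilon)K_N}.
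\end{equation}

Let $\Omega_j$ be the event that all eigenvalues lie in $\Db_{s_j-2\delta}$. Let $\chi_j$ be a cutoff as in \eqref{trunc}, with $s'=s_j-2\delta$ and $s=s_j-\delta$. We have $s_j-4\delta\geq(J-j)\delta$, and $\kappa N\delta\geq m$ by \eqref{hg}. So \eqref{out} gives, for $0\leq j<J$ and large $N$,
\begin{equation}\label{outj}
\Pr(\Omega_j^c)\leq\Pr(\Omega_{j+1}^c)\leq e^{-(J-j)m}.
\end{equation}
The decay in \eqref{gl} improves from stage to stage at the rate at which \eqref{outj} deteriorates. The next lemma allows the two bounds to be multiplied.

\begin{lemma}\label{Lapriori}
There is a $c>0$ such that, for large $N$, every word $Y=\prod_iL(f_i)$ of stage $j$ with $|Y|\leq n+K_N$, and every event $\Omega$,
\[
\Big\langle\one_\Omega\prod_i|L(\chi_jf_i)|\Big\rangle\leq\big(\Pr(\Omega)+e^{-cN^2}\big)\,e^{\delta|Y|}\omega_j(Y).
\]
\end{lemma}

\begin{proof}
Let $f$ be an atom of length $k$. By Lemma \ref{Lpole} and \eqref{leib}, $\chi_jf$ is bounded by $1$ and has Lipschitz constant $O(k)$. So $|L(\chi_jf)|\leq O(\xi k/g)$ on $G_\xi$. On the other hand
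\[
e^{\delta k}\omega_j(k)\geq\theta_jm\,\delta^3k/6 ,
\]
and $mg$ is bounded below. For a small fixed $\xi$ we therefore have $|L(\chi_jf)|\leq e^{\delta k}\omega_j(k)$ on $G_\xi$. Off $G_\xi$, the bound $|L(\chi_jf)|\leq2/g$ gives the same inequality up to a constant factor. There are $O(N)$ atoms, so the total loss is $e^{O(N)}$, and this is absorbed by \eqref{good}.
\end{proof}

\begin{proof}[Proof of \eqref{rem}]
In stage $j$ we evaluate a word $Y$ as $\langle\one_{\Omega_j}Y\rangle$. All the representations used in that stage are valid on $\Omega_j$. The procedure differs from the formal one by errors of four kinds.

First, replacing $\langle X\rangle$ by $\langle\one_{\Omega_0}X_0\rangle$ costs at most $(2/g)^n\Pr(\Omega_0^c)$.

Second, each replacement of a word $Y$ by $T_0Y+gT_1Y$ costs the right side of \eqref{trunc}. By Lemma \ref{Lpsi}, the $C^1$ norm of $\chi_j\psi_f$ and the supremum of $\chi_j\psi_fw'/w$ are $O(N)$. So are the $C^1$ norms of the $\chi_jf_i$. Hence
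\[
|\cI^{\chi_j}|\leq N^{O(1)}\Big(|\Phi|+\sum_i|\Phi_i|\Big),
\]
where $\Phi$ and the $\Phi_i$ are formed with the cutoff. The omitted atoms have weight at least $1/\gamma$. By Lemma \ref{Lapriori} and \eqref{outj}, the cost is thus at most $N^{O(1)}e^{-(J-j)m}e^{\delta|Y|}\omega_j(Y)$. By the bound on $T_0$, the words replaced during the step applied to $X_l$ have total $\|\cdot\|^+$ at most $\|X_l\|^+/(1-\delta)$.

Third, the constant $c_l$ is evaluated as $c_l\Pr(\Omega_j)$, which costs at most $\|X_l\|\Pr(\Omega_j^c)$.

Fourth, on passing to stage $j+1$ we replace $\Omega_j$ by $\Omega_{j+1}\subset\Omega_j$. On $\Omega_j$ we have $L(f)=L(\chi_jf)$. By Lemma \ref{Lapriori} and \eqref{outj}, the cost is at most $2e^{-(J-j)m}\|X_l\|^+$.

An error arising from $X_l$ carries the factor $g^l$. By \eqref{gl}, the sum of all the errors is at most $N^{O(1)}e^{-(1-\epsilon)K_N}$. By Lemma \ref{Lapriori} and \eqref{gl}, the final term $g^{K_N}\langle\one_{\Omega_{J-1}}X_{K_N}\rangle$ obeys the same bound. Therefore
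\begin{equation}\label{opt}
\Big|\langle X\rangle-\sum_{l<K_N}c_l(X)g^l\Big|\leq Ce^{-A'/(\gamma g)}.
\end{equation}
For the finitely many small $N$ this holds trivially with $K_N=0$.

It remains to change the point of truncation. Choose $A'<A_1<A_2<A$, with $A_1$ so close to $A$ that $B(1-\log(B/A_1))>A'$ for all $B\in(A_1,A)$. Use \eqref{coef} and \eqref{opt} with $A_2$ in place of $A'$, and put $t_l=l!(\gamma g/A_1)^l$. Then $|c_l(X)|g^l\leq C(A_1/A_2)^lt_l$. Stirling's formula gives $t_{K_N}\leq Ce^{-A'/(\gamma g)}$. The sequence $t_l$ is log-convex, so the terms with $l$ between $K$ and $K_N$ add up to at most $C\max(t_K,t_{K_N})$. Finally, $e^{-A'/(\gamma g)}\leq K!(\gamma g/A')^K$ for every $K$. This proves \eqref{rem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Differentiating in $t$ gives
\[
g^2\log\frac{Z_N[V_1]}{Z_N[V_0]}=-\int_0^1\langle\mu_N(V_1-V_0)\rangle_{V_t}\,\dd t .
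\]
So it suffices that the constant in Theorem \ref{T1} be locally uniform in $t$. For $t$ near $t_0$, run the proof for $V_t$ with the sets $D_s$, the contours and the numbers $\Lambda_z$ that belong to $V_{t_0}$. On the contours $y$ changes by a factor $1+O(|t-t_0|)$, which is absorbed by the factor $1+C\delta$ in \eqref{main}. The function $\Ve$ changes by $O(|t-t_0|)$, which is absorbed by the margin $\delta$ in \eqref{outj}. Proposition \ref{PA} is uniform in $t$.
\end{proof}

\section{The Exact Rate of Divergence}\label{s5}

We now prove Theorem \ref{T2}. By Remark \ref{Rdual} we may assume $\kappa\leq1$. Indeed the duality preserves $d$, $A_0$, $\gamma$ and $|W_1^l|$, and the assumption on $\alpha_{a_-}$ makes $w^{-1/\kappa}$ integrable. Then $1/(\gamma g)=\kappa N=:\cN$.

The functions $l^{-1}\log\big(|W_1^l|/(l!\gamma^l)\big)$ are subharmonic on $\C\setminus S$. By Theorem \ref{T1} they are locally uniformly bounded above. Their upper limit is $-\log(\gamma R)$. Let $F$ be its upper semicontinuous regularisation. By the Brelot--Cartan theorem \cite[\S3.4]{Ra95}, $F$ is subharmonic (or identically $-\infty$) and equals $-\log(\gamma R)$ quasi-everywhere. By \eqref{Rlow},
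\begin{equation}\label{Fup}
F\leq-\log\min(d,A_0).
\end{equation}
We will also use Hartogs' lemma \cite[\S3.4]{Ra95} in the following form. If $F(x)<-\log s_1$, then $|W_1^l|\leq C\,l!\,(\gamma/s_1)^l$ for all $l$, uniformly in a neighbourhood of $x$.

\subsection{Near the Edge}

For small $t\geq0$ let $x_t\geq a_+$ be the real point with $\Ve(x_t)=t$.

\begin{lemma}\label{Lright}
For small $A$, the function $y$ is increasing on $(a_+,x_A]$, and $D_A\subset\{\Re z<x_A\}$. For $0<t<A$ we have $d(x_t)=t$, and $x_t$ is the only point of $\Db_t$ with real part at least $x_t$.
\end{lemma}

\begin{proof}
Near $a_+$ we have $y(z)=(z-a_+)^{1/2}\tilde M(z)$, with $\tilde M$ real analytic and $\tilde M(a_+)>0$. For $z=a_++p+\ii p'$, with $p>0$ and $p'\neq0$ small,
\[
\frac{|y(z)|^2}{y(\Re z)^2}\geq\Big(1+\frac{p'^2}{p^2}\Big)^{1/2}(1-Cp'^2)>1 .
\]
So a short path from $S$ to such a point $z$ has length at least $\Ve(\Re z)$. The excess is bounded below, because the final part of the path stays away from the real axis. Along the real axis the length is exactly $\Ve$.
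\end{proof}

\begin{proposition}\label{Pedge}
For all small $s>0$ we have $F(x_s)=-\log s$.
\end{proposition}

\begin{proof}
Take an admissible $A$ as in Lemma \ref{Lright}, and let $s<A$. In view of \eqref{Fup}, suppose that $F(x_s)<-\log s$. Then there are $s_1>s$ and an open neighbourhood $O$ of $x_s$ on which $|W_1^l|\leq C\,l!\,(\gamma/s_1)^l$.

Put $\tau=y(x_s)$. Let $f(\lambda)=e^{\cN\tau(\lambda-x_s)}$ on $D_A$, and $f=0$ on $I\setminus D_A$. Since $f\geq0$ on $I$ and $f\geq1$ just to the right of $x_s$, Proposition \ref{PA} gives
\begin{equation}\label{low}
\langle\mu_N(f)\rangle\geq e^{-\cN(s+o(1))}.
\end{equation}
We show that the expansion yields a smaller value. As $\Ve$ is strictly convex on $[a_+,x_A]$, the function
\[
\phi(t)=\tau(x_t-x_s)-t,\qquad0\leq t\leq A,
\]
has a strict maximum at $t=s$, with value $-s$. Write $\rho_l(f)=(2\pi\ii)^{-1}\oint fW_1^l\,\dd z$, and take $K=\lfloor\cN A'\rfloor$. Theorem \ref{T1} gives
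\[
\langle\mu_N(f)\rangle=\sum_{l\leq K}g^l\rho_l(f)+O\big(N^{O(1)}e^{\cN(\phi(A)+A-A')}\big).
\]
For $A'$ close to $A$ the error is exponentially smaller than $e^{-\cN s}$. Let $l=l_N$ index the largest term of the sum, and pass to a subsequence along which $l/\cN\to t_0$. By \eqref{low}, the upper limit
\[
E=\limsup\cN^{-1}\log|g^l\rho_l(f)|
\]
is at least $-s$.

For $0<t'<t<A$, apply \eqref{coef} on $D_t$, where $|f|\leq e^{\cN\tau(x_t-x_s)}$. This gives $E\leq\tau(x_t-x_s)+t_0\log(t_0/(et'))$. Letting $t',t\to t_0$ we find $E\leq\phi(t_0)$. Hence $t_0=s$.

Now compute $\rho_l(f)$ on a contour between $\Db_s$ and $D_{s+\eta}$. The part of the contour in $O$ contributes an exponent at most
\[
\tau(x_{s+\eta}-x_s)-s-s\log(s_1/s).
\]
On the rest we have $\Re z\leq x_s-c$, by Lemma \ref{Lright} and compactness, with $c>0$ independent of small $\eta$. There $|W_1^l|\leq C\,l!\,(\gamma/s')^l$ for each $s'<s$, so this part contributes an exponent at most $-\tau c-s$. For small $\eta$ both exponents are less than $-s$, a contradiction.
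\end{proof}

\subsection{Along the Real Axis}

\begin{lemma}\label{Lgeo}
Under the assumptions of Theorem \ref{T2}, $d\geq|\zeta|$ in a complex neighbourhood of $(a_+,x_*)$.
\end{lemma}

\begin{proof}
In the coordinate $\zeta$ the metric \eqref{dist} is Euclidean. Near $a_+$, the function $\zeta^{2/3}$ is a conformal coordinate, and $S$ lies along $\arg\zeta=\pm3\pi/2$. Let $x$ be near $a_+$ with $|\arg\zeta(x)|<\pi/2$. Every path from $S$ to $x$ enters the half-disc $\{|\zeta|<\eta_0,\ |\arg\zeta-\arg\zeta(x)|<\pi/2\}$, where $\eta_0$ is small and fixed. The boundary of this half-disc is at distance $|\zeta(x)|$ from $x$. So the inequality holds around each point of an interval $(a_+,a_++\eta)$.

Suppose that $x_0\in(a_+,x_*)$ is the first point with no neighbourhood in which it holds. Let $\Delta=\{|\zeta-\zeta(x_0)|\leq\eta\}$ be a small disc about $x_0$, whose boundary meets the real axis at $x_-<x_+$. For $x\in\Delta$,
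\begin{equation}\label{dp}
d(x)=\min_{p\in\partial\Delta}\big(d(p)+|\zeta(p)-\zeta(x)|\big).
\end{equation}
If $p$ is a minimiser for $x=x_0$, then
\[
\Ve(x_0)+\eta=d(x_+)\leq d(p)+|\zeta(p)-\zeta(x_+)|=\Ve(x_0)-\eta+|\zeta(p)-\zeta(x_+)| ,
\]
which forces $p=x_-$. So for $x$ near $x_0$ the minimisers in \eqref{dp} are near $x_-$, where $d(p)\geq|\zeta(p)|$. The triangle inequality gives $d(x)\geq|\zeta(x)|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
That every $x_*$ close to $a_+$ qualifies follows from Lemma \ref{Lright}. Take a connected neighbourhood of $(a_+,x_*)$ in $\C\setminus S$ on which $0<|\zeta|\leq d<A_0$. There $F+\log|\zeta|$ is subharmonic, and it is non-positive by \eqref{Fup}. By Proposition \ref{Pedge} it vanishes at an interior point. By the maximum principle it vanishes identically.
\end{proof}

\subsection{Beyond the Saddle Point}

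\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Put $\tilde F=F+\log A_0$. By part (i) and upper semicontinuity, $\tilde F(x_*)\geq0$. Because $y(x_*)=0$, the circle $|x-x_*|=\eta$ has length $O(\eta^2)$ in the metric \eqref{dist}. It passes through $x_*-\eta$, where $d=A_0-O(\eta^2)$. So \eqref{Fup} gives $\tilde F\leq C\eta^2$ on this circle.

By \eqref{Fup} we also have $\tilde F\leq0$ on $\mathcal E$. Suppose that $\tilde F$ is not identically zero there. Then $\tilde F<0$ on $\mathcal E$, by the maximum principle. Let $\Delta\subset\mathcal E$ be an open disc with $x_*$ on its boundary. On a closed concentric disc of half the radius, $\tilde F$ is bounded above by a negative constant. Comparison with a radial harmonic function on the remaining annulus gives $\tilde F(x)\leq-c\,{\rm dist}(x,\partial\Delta)$ in $\Delta$. Hence the mean of $\tilde F$ over $|x-x_*|=\eta$ is at most $-c'\eta+C\eta^2$, which is negative for small $\eta$. This contradicts the sub-mean value inequality at $x_*$. Therefore $F=-\log A_0$ on $\mathcal E$.
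\end{proof}

\section{The Classical Weights and the Quartic Potential}\label{s6}

\subsection{The Laguerre and Jacobi $\beta$-Ensembles}

As in \cite{FRW17}, we let the exponents of the weight be $\alpha_i=\tilde\alpha_i\kappa N+\delta_i$, with $\tilde\alpha_i\geq0$ and $\delta_i$ fixed, and with $\delta_i>-1$ if $\tilde\alpha_i=0$. In the Laguerre case, after scaling the eigenvalues by $\kappa N$,
\[
V=x-\tilde\alpha_1\log x,\qquad w=x^{\delta_1},\qquad y=\frac{r(x)}x .
\]
In the Jacobi case,
\[
V=-\tilde\alpha_1\log x-\tilde\alpha_2\log(1-x),\qquad w=x^{\delta_1}(1-x)^{\delta_2},\qquad y=\frac{(\tilde\alpha_1+\tilde\alpha_2+2)\,r(x)}{x(1-x)} .
\]
For the Gaussian weight, $V=x^2/2$ and $y=\sqrt{x^2-4}$.

In each case $M$ has no zeros. The poles of $y\,\dd x$ off $S$, including the one at infinity, are at infinite distance, and $\Ve\geq d$ on the real axis. The range of the eigenvalues may be unbounded, or may end at a point where $V=+\infty$. By the standard confinement estimate \cite{BG13}, \cite[Ch.~11]{PS11}, restricting to a large enough compact interval on which $V$ is finite changes averages of bounded functions by $O(e^{-QN})$, with $Q$ as large as we wish. Any given $A$ is then admissible, and Theorem \ref{T1} has the following consequence.

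\begin{proposition}
For the Gaussian, Laguerre and Jacobi ensembles and any $\beta>0$, let $x$ lie outside the support of the weight, and let $0<A'<d(x)$. Then for all $N,K\geq1$
\[
\Big|\frac1N\Big\langle\sum_{j=1}^N\frac1{x-\lambda_j}\Big\rangle-\sum_{l<K}\frac{W_1^l(x)}{(N\sqrt\kappa)^l}\Big|\leq\frac{C\,K!}{\big(A'N\min(1,\kappa)\big)^K}.
\]
\end{proposition}

For example, in the Jacobi case with fixed exponents, $d(x)=2\log|2x-1+2\sqrt{x(x-1)}|$.

In the Gaussian and Laguerre cases, $|y(z)|\geq y(|z|)$ for $|z|>a_+$. So $d=\Ve$ on all of $(a_+,\infty)$, and Theorem \ref{T2}(i) applies along this half-line. For instance, take the Laguerre ensemble with $\alpha_1$ fixed, and suppose that $\kappa\leq1$ or $\alpha_1<\kappa$. Then for almost every $x>4$ the coefficients whose first members were computed in \cite{FRW17} satisfy
\[
\limsup_{l\to\infty}\Big(\frac{|W_1^l(x)|}{l!}\Big)^{1/l}=\frac{\max(\sqrt\kappa,1/\sqrt\kappa)}{\sqrt{x(x-4)}-4\log\big(\frac12(\sqrt x+\sqrt{x-4})\big)} .
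\]

\subsection{The Quartic Potential}

Let $w=1$ and $V(x)=x^2/2-cx^4/4$ with $0<c<1/12$. This is the potential whose expansion enumerates quadrangulations. Put
\[
a_+^2=\frac{2(1-\sqrt{1-12c})}{3c},\qquad x_*^2=\frac1c-\frac{a_+^2}2>a_+^2 .
\]
Take $I=[-x_*,x_*]$ and $U=\C\setminus\{\pm x_*\}$. Then $S=[-a_+,a_+]$ and
\[
y(x)=c\,(x_*^2-x^2)\sqrt{x^2-a_+^2}.
\]
For $a_+<|z|<x_*$ we have $|y(z)|\geq y(|z|)$. It follows that $d=\Ve$ on $(a_+,x_*)$, that $A_0=\Ve(x_*)$, and that $D_{A_0}\subset\{|z|<x_*\}$. Theorem \ref{T2}(ii), with $\mathcal E=\{|z|>x_*\}$, gives the following.

\begin{proposition}
For the quartic potential and every $\beta>0$, quasi-everywhere in $|x|>x_*$,
\[
\limsup_{l\to\infty}\Big(\frac{|W_1^l(x)|}{l!}\Big)^{1/l}=\frac{\max(\sqrt\kappa,1/\sqrt\kappa)}{A_0},\qquad A_0=\int_{a_+}^{x_*}y(t)\,\dd t .
\]
\end{proposition}

Here $A_0$ is the instanton action that appears, for $\beta=2$, in \cite{Da91,MSW08}.

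\appendix

\section{Large Deviation Estimates}\label{appA}

For $w=1$ the following estimates are well known \cite{BAG97,BDG01,AGZ10,BG13}. We recall the argument in order to include $w$ and the uniformity in $V$.

\begin{proposition}\label{PA}
Assume {\rm(H1)--(H3)}. Then \eqref{good} holds. For $E\subset I$ closed, and respectively open in $I$,
\[
\limsup_{N\to\infty}\frac{\log\Pr(\exists j:\lambda_j\in E)}{\kappa N}\leq-\inf_E\Ve,\qquad
\liminf_{N\to\infty}\frac{\log\Pr(\exists j:\lambda_j\in E)}{\kappa N}\geq-\inf_E\Ve .
\]
These estimates are uniform over the family $V_t$ of Corollary \ref{C1}.
\end{proposition}

\begin{proof}
The empirical measure satisfies a large deviation principle at speed $N^2$, with a good rate function vanishing only at $\mu$; see \cite{BAG97} or \cite[Th.~2.6.1]{AGZ10}. The upper bound in that theorem uses only that the reference measure is finite. The lower bound uses only that its density is locally bounded below in the interior of $I$. So neither is affected by $w$, and \eqref{good} follows. The same holds for $N-1$ eigenvalues with the one-body weight $we^{-\kappa NV}$, whose average we denote by $\langle\cdot\rangle'$. Replacing $V_{t_0}$ by $V_t$ changes probabilities by a factor $e^{O(|t-t_0|N^2)}$, which gives the uniformity in $t$.

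We have $\Pr(\lambda_N\in E)=Q(E)/Q(I)$, where
\[
Q(E)=\Big\langle\int_Ew(x)\exp\Big(-\kappa NV(x)+2\kappa\sum_{j<N}\log|x-\lambda_j|\Big)\dd x\Big\rangle' .
\]
The function $(x,\nu)\mapsto\int\log|x-t|\,\dd\nu(t)$ is upper semicontinuous and bounded above on the compact set of points of $I$ and probability measures on $I$. Together with \eqref{good}, this gives
\[
\limsup(\kappa N)^{-1}\log Q(E)\leq-\ell-\inf_E\Ve
\]
for closed $E$. For open $E$, restrict the integral to a small interval in $E$, interior to $I$, and apply Jensen's inequality with the uniform measure on that interval. The logarithmic potential of this measure is continuous, and so is $\Ve$. So \eqref{good} gives the matching lower bound. Taking $E=I$ shows that $(\kappa N)^{-1}\log Q(I)\to-\ell$. Finally, the probability that some eigenvalue is in $E$ lies between $\Pr(\lambda_N\in E)$ and $N\Pr(\lambda_N\in E)$. All these steps are uniform in $t$.
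\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag21}
A.~Aggarwal, \emph{Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials}, Invent. Math. \textbf{226} (2021), 897--1010.

\bibitem{APS01}
S.~Albeverio, L.~Pastur and M.~Shcherbina, \emph{On the $1/n$ expansion for some unitary invariant ensembles of random matrices}, Commun. Math. Phys. \textbf{224} (2001), 271--305.

\bibitem{AGZ10}
G.W.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, Cambridge, 2010.

\bibitem{Ao87}
K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{BFG15}
F.~Bekerman, A.~Figalli and A.~Guionnet, \emph{Transport maps for $\beta$-matrix models and universality}, Commun. Math. Phys. \textbf{338} (2015), 589--619.

\bibitem{BDG01}
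G.~Ben Arous, A.~Dembo and A.~Guionnet, \emph{Aging of spherical spin glasses}, Probab. Theory Related Fields \textbf{120} (2001), 1--67.

\bibitem{BAG97}
G.~Ben Arous and A.~Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields \textbf{108} (1997), 517--542.

\bibitem{BEG24}
G.~Borot, B.~Eynard and A.~Giacchetto, \emph{The factorial growth of topological recursion}, arXiv:2409.17838.

\bibitem{BG13}
G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Commun. Math. Phys. \textbf{317} (2013), 447--483.

\bibitem{BMP22}
P.~Bourgade, K.~Mody and M.~Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Commun. Math. Phys. \textbf{390} (2022), 1017--1079.

\bibitem{CE06}
L.~Chekhov and B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, J. High Energy Phys. \textbf{2006} (2006), no.~12, 026.

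\bibitem{Da91}
F.~David, \emph{Phases of the large-$N$ matrix model and non-perturbative effects in 2D gravity}, Nucl. Phys. B \textbf{348} (1991), 507--524.

\bibitem{EM03}
N.M.~Ercolani and K.D.T.-R.~McLaughlin, \emph{Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration}, Int. Math. Res. Not. \textbf{2003} (2003), 755--820.

\bibitem{Ey19}
B.~Eynard, \emph{Large genus behavior of topological recursion}, arXiv:1905.11270.

\bibitem{EGGGL23}
B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori and D.~Lewa\'nski, \emph{Resurgent large genus asymptotics of intersection numbers}, arXiv:2309.03143.

\bibitem{FRW17}
P.J.~Forrester, A.A.~Rahman and N.S.~Witte, \emph{Large $N$ expansions for the Laguerre and Jacobi $\beta$ ensembles from the loop equations}, J. Math. Phys. \textbf{58} (2017), 113303; arXiv:1707.04842.

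\bibitem{GK14}
R.~Gurau and T.~Krajewski, \emph{Analyticity results for the cumulants in a random matrix model}, arXiv:1409.1705.

\bibitem{KRSST26}
J.~Kager, J.~Rodrigues, R.~Schiappa, M.~Schwick and N.~Tamarin, \emph{Exact solutions to matrix models and string theories: the global construction}, arXiv:2611.23366.

\bibitem{MSW08}
M.~Mari\~no, R.~Schiappa and M.~Weiss, \emph{Nonperturbative effects and the large-order behavior of matrix models and topological strings}, Commun. Number Theory Phys. \textbf{2} (2008), 349--419.

\bibitem{PS11}
L.~Pastur and M.~Shcherbina, \emph{Eigenvalue distribution of large random matrices}, American Mathematical Society, Providence, RI, 2011.

\bibitem{Ra95}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Sh91}
S.H.~Shenker, \emph{The strength of nonperturbative effects in string theory}, in Random surfaces and quantum gravity, Plenum, New York, 1991, pp.~191--200.

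\bibitem{WF14}
N.S.~Witte and P.J.~Forrester, \emph{Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities}, J. Math. Phys. \textbf{55} (2014), 083302.

\end{thebibliography}

\end{document}
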